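# The super tree property and the Singular Cardinals Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative to a Vopěnka cardinal, the super tree property can hold at a regular cardinal $\kappa$ while SCH fails at a strong limit cardinal above $\kappa$. In the other direction, we prove in ZFC that the strong tree property at $\kappa$ implies SCH at every singular cardinal above $\kappa$ that is not a fixed point of the aleph function.

## 1. Introduction

Let $\kappa$ be regular and uncountable. A *$(\kappa,I)$-tree* is a family $T=\langle T_X:X\in\mathcal P_\kappa I\rangle$ such that $\emptyset\ne T_X\subseteq\mathcal P(X)$, and $t\cap X\in T_X$ whenever $X\subseteq Y$ and $t\in T_Y$. It is *thin* if $|T_X|<\kappa$ for all $X$. A *branch* is a set $b\subseteq I$ with $b\cap X\in T_X$ for all $X$.

- $\mathsf{TP}(\kappa,\theta)$ says that every thin $(\kappa,\theta)$-tree has a branch.
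- $\mathsf{ITP}(\kappa,\theta)$ says that for every such tree and every $d\in\prod_XT_X$, there is a branch $b$ for which $\{X:b\cap X=d(X)\}$ is stationary.

The *strong tree property* $\mathsf{TP}_\kappa$ and the *super tree property* $\mathsf{ITP}_\kappa$ assert these for all $\theta$ [W]. For inaccessible $\kappa$ they characterize strong compactness and supercompactness, by theorems of Jech and Magidor.

Solovay [So] proved that SCH holds above a strongly compact cardinal. This raises the following question; see [HS1], [C+1], [L, Question 1.3] and [Ad, Question 1.1].

> Does $\mathsf{TP}_\kappa$, or $\mathsf{ITP}_\kappa$, imply SCH above $\kappa$?

**Previous results.** Viale [V] and Krueger [K] derived SCH above $\kappa$ from the stronger principle $\mathsf{ISP}_\kappa$. Lambie-Hanson and Stejskalová [LS] derived Shelah's Strong Hypothesis above $\kappa$ from a weakening of $\mathsf{ISP}_\kappa$. Lambie-Hanson [L] derived it from a narrow system property $\mathsf{cNSP}_\kappa$, which held in all known models of $\mathsf{TP}_\kappa$. Cummings, Hayut, Magidor, Neeman, Sinapova and Unger [C+1] showed that SCH can fail immediately *below* a cardinal with $\mathsf{ITP}$.

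We answer the question negatively, and we also show that the answer is positive at small singular cardinals.

**Theorem A.** *If ZFC is consistent with a Vopěnka cardinal, then it is consistent that $\mathsf{ITP}_\kappa$ holds and $2^\nu>\nu^+$ for some strong limit cardinal $\nu>\kappa$ of cofinality $\omega$.*

**Theorem B.** *Let $\nu>\kappa$ be a singular cardinal with $\nu<\aleph_\nu$, and assume $\mathsf{TP}(\kappa,\nu)$. Then $\operatorname{cf}([\nu]^\chi,\subseteq)=\nu^+$ for all sufficiently large $\chi<\nu$. Hence $\operatorname{pp}(\nu)=\nu^+$, and $2^\nu=\nu^+$ if $\nu$ is strong limit.*

By Theorem A and [L, Theorem A], $\mathsf{ITP}_\kappa$ does not imply $\mathsf{cNSP}_\kappa$. This settles the question in [L, Remark 2.3].

By Theorem B, $\mathsf{TP}_{\omega_2}$ implies $\aleph_\omega^{\aleph_0}=\aleph_{\omega+1}$ when $\aleph_\omega$ is strong limit. Together with Specker's theorem [Sp], Theorem B also shows that the strong tree property cannot hold at all regular cardinals in $[\aleph_2,\aleph_{\omega^2+2}]$ if $\aleph_{\omega^2}$ is strong limit. The ordinary tree property can [C+2].

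In Theorem A, $\kappa$ is the successor of a singular cardinal. We do not decide whether $\mathsf{ITP}_{\omega_2}$ implies SCH at fixed points of the aleph function.

**Method for Theorem A.** We construct inner models $W_0\supseteq W_1\supseteq\cdots$ from an iterated ultrapower, with $\mathsf{ITP}_\kappa$ true in $W_0$. The main step shows that thin trees in $W_{n+1}$ have no new branches in $W_n$. Thus $\bigcap_nW_n$ satisfies $\mathsf{ITP}_\kappa$. We arrange that it also satisfies Choice and violates SCH.

Intersection models go back to Bukovský and Dehornoy. Our use of them, with generators recorded in modified Cohen generics, is inspired by [M], [BHU] and [H2].

## 2. Proof of Theorem B

The following sets come from Shelah's construction of partial squares [Sh]. Let $\chi>\omega_1$ be regular. Fix surjections $e_\beta:\chi\to\beta$ for $0<\beta<\chi^+$. For $\xi<\chi$, put $D(\xi,\beta)=e_\beta[\xi]$ and $D(\xi,0)=\emptyset$. Call $\beta$ *$\xi$-good* if:

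- (a) $D(\xi,\alpha)=D(\xi,\beta)\cap\alpha$ for all $\alpha\in D(\xi,\beta)$;
- (b) $D(\xi,\beta)$ contains all its limit points below $\beta$ of countable cofinality.

**Lemma 2.1.**

1. *For each $\beta$ there is a club $C_\beta\subseteq\chi$ such that $\beta$ is $\xi$-good for all $\xi\in C_\beta$ of uncountable cofinality.*
2. *For fixed $\xi$ and $X\subseteq\chi^+$, there are at most $|X|+\aleph_0$ sets $D(\xi,\beta)\cap X$ with $\beta$ $\xi$-good.*

*Proof.* (1) For $\alpha<\beta$, the two filtrations of $\alpha$ in (a) agree on a club. A diagonal intersection gives (a) on a club. For club many $\xi$, the set $D(\xi,\beta)$ contains the closure in $\beta$ of $D(\xi',\beta)$ for every $\xi'<\xi$. This gives (b) when $\operatorname{cf}\xi>\omega$.

(2) Let $Y=D(\xi,\beta)\cap X\neq\emptyset$ and $\alpha=\sup Y$. There are at most $|X|+\aleph_0$ possible values of $\alpha$. If $\alpha\in Y$ or $\operatorname{cf}\alpha=\omega$, then $\alpha\in D(\xi,\beta)\cup\{\beta\}$, so $Y\cap\alpha=D(\xi,\alpha)\cap X$.

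Otherwise $\operatorname{cf}\alpha>\omega$, and $D(\xi,\beta)\cap\alpha$ is $\omega$-closed and unbounded in $\alpha$. Any two such sets meet unboundedly, so they are equal by (a). Thus $Y$ is determined by $\alpha$ and by whether $\alpha\in Y$. ∎

**Proposition 2.2.** *Let $\langle\chi_n:n<\omega\rangle$ be an increasing sequence of regular cardinals above $\kappa$, with supremum $\eta$. Suppose that $\prod\chi_n^+$ has a $<^*$-increasing cofinal sequence $\langle f_i:i<\theta\rangle$, and that every subset of $\prod\chi_n$ of size $\theta$ is $<^*$-bounded. Then $\mathsf{TP}(\kappa,\eta)$ fails.*

*Proof.* Suppose we are given $\theta$ many sequences $\langle C_n:n<\omega\rangle$ of clubs $C_n\subseteq\chi_n$. Choose pointwise increasing $g_\varepsilon\in\prod\chi_n$, for $\varepsilon<\omega_1$, such that $g_{\varepsilon+1}$ eventually dominates all the functions $n\mapsto\min(C_n\setminus g_\varepsilon(n))$. Put $\xi_n=\sup_\varepsilon g_\varepsilon(n)$. Then $\operatorname{cf}\xi_n=\omega_1$. For each given sequence, one threshold for domination works for uncountably many $\varepsilon$. Hence $\xi_n\in C_n$ for almost all $n$.

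Write $D_n(\beta)$ for the set $D(\xi_n,\beta)$ defined using $\chi_n$. By the preceding paragraph, we can choose the $\xi_n$ so that for all $i<i'<\theta$,
$$f_i(n)\text{ is }\xi_n\text{-good and }f_i(n)\in D_n(f_{i'}(n))\quad\text{for almost all }n.\tag{1}$$

Let $I=\{(n,\alpha):\alpha<\chi_n^+\}$, a set of size $\eta$. Write $X_n$ for the $n$-th section of $X\subseteq I$. For $X\in\mathcal P_\kappa I$, let $T_X$ consist of the $t\subseteq X$ such that:

- for every $n$, $t_n=D_n(\beta)\cap X_n$ for some $\xi_n$-good $\beta$;
- for every sufficiently large $i$, $t_n=D_n(f_i(n))\cap X_n$ for almost all $n$.

Once $f_i$ dominates $n\mapsto\sup X_n$, the sequence $\langle D_n(f_i(n))\cap X_n\rangle_n$ is independent of $i$ modulo finite, by (1) and (a). So $T_X$ is nonempty, and any two of its members differ in only finitely many sections. By Lemma 2.1(2), $T$ is a thin tree.

Suppose $b$ is a branch. Considering two-element sets $X$ shows that $b_n\cap\alpha=D_n(\alpha)$ for all $\alpha\in b_n$. Hence $\operatorname{otp}b_n\le\chi_n$, and $b_n$ is bounded in $\chi_n^+$. Choose $f_i$ dominating $n\mapsto\sup b_n$, and let $X$ be the graph of $f_i$. Then $b\cap X$ is finite. But by (1), every member of $T_X$ is cofinite in $X$. ∎

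*Proof of Theorem B.* We use the basic pcf theorems for progressive sets; see [AM]. Write $\nu=\aleph_\gamma$ and fix a cardinal $\chi$ with $\max(\kappa,|\gamma|^+)\le\chi<\nu$. Every limit cardinal $\eta\in(\chi,\nu]$ is singular. Let $\mathfrak a_\eta$ be the set of regular cardinals in $(\chi,\eta)$. Then $\eta^+\in\operatorname{pcf}\mathfrak a_\eta$ and $\operatorname{cf}([\eta]^\chi,\subseteq)=\max\operatorname{pcf}\mathfrak a_\eta$.

Suppose $\eta\le\nu$ is least with $\max\operatorname{pcf}\mathfrak a_\eta>\eta^+$. By minimality, $J_{<\eta^+}[\mathfrak a_\eta]$ is the ideal of bounded sets. Let $\mathfrak b$ be a generator for $\eta^+$, and put $\mathfrak d=\mathfrak a_\eta\setminus\mathfrak b$. Both sets are unbounded. Modulo bounded sets, $\prod\mathfrak b$ has true cofinality $\eta^+$ and $\prod\mathfrak d$ is $\eta^{++}$-directed.

The set $\mathfrak b\cap\operatorname{pcf}\mathfrak d$ is bounded, since otherwise
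$$\eta^+\in\operatorname{pcf}(\mathfrak b\cap\operatorname{pcf}\mathfrak d)\subseteq\operatorname{pcf}\mathfrak d.$$
By minimality, $\psi^+\in\operatorname{pcf}\mathfrak d$ for every limit point $\psi<\eta$ of $\mathfrak d$. Therefore
$$\psi^+\notin\mathfrak b\text{ for all sufficiently large limit points }\psi<\eta\text{ of }\mathfrak d.\tag{2}$$

If $\operatorname{cf}\eta>\omega$, Shelah's representation theorem gives $\psi^+\in\mathfrak b$ for club many $\psi<\eta$, contrary to (2). So $\operatorname{cf}\eta=\omega$.

Given a large $\chi'\in\mathfrak d$, let $\psi^+$ be the least member of $\mathfrak b$ above $\chi'$. All regular cardinals in $[\chi',\psi]$ belong to $\mathfrak d$. By (2), $\psi$ is regular, so $\psi\in\mathfrak d$. We thus obtain $\chi_n\in\mathfrak d$ cofinal in $\eta$ with $\chi_n^+\in\mathfrak b$. Proposition 2.2, with $\theta=\eta^+$, contradicts $\mathsf{TP}(\kappa,\nu)$. ∎

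## 3. Forcing preliminaries

We use [C] for standard facts about lifting embeddings and term forcing. *Indestructibly supercompact* has Laver's meaning [La]. We use Easton's lemma in the following form.

**Easton's lemma.** *Let $\gamma$ be regular, $\mathbb Q_0$ be $\gamma$-cc, and $\mathbb Q_1$ be ${<}\gamma$-closed. Let $\dot f$ be a $\mathbb Q_0\times\mathbb Q_1$-name for a function from some $\beta<\gamma$ into $V$. For every $p\in\mathbb Q_1$ there are $p'\le p$ and $Z\in V$ of size ${<}\gamma$ with $(1,p')\Vdash\operatorname{ran}\dot f\subseteq Z$. Moreover, $f$ belongs to the extension by $\mathbb Q_0$.*

The next lemma is a version of the splitting argument in [MS].

**Lemma 3.1.** *Let $\mu$ be singular of cofinality $\omega$. Countably closed forcing adds no branches to thin $(\mu^+,\theta)$-trees. Consequently, if such a forcing adds no $\mu$-sequences and forces $\mathsf{ITP}_{\mu^+}$, then $\mathsf{ITP}_{\mu^+}$ holds in the ground model.*

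*Proof.* Suppose $\dot b$ is forced to be a new branch. Let $T_X(q)$ be the set of possible values of $\dot b\cap X$ below $q$. For $X\subseteq Y$, restriction maps $T_Y(q)$ onto $T_X(q)$. For every $X$, this map fails to be injective for some $Y$, since otherwise deciding $\dot b\cap X$ would decide $\dot b$. Iterating, we find for each $\chi<\mu$ an $X$ with $|T_X(q)|\ge\chi$.

Let $\langle\mu_n\rangle$ be an increasing sequence of cardinals cofinal in $\mu$. Build $q_s$ and $X_s$, for $s\in\bigcup_n\prod_{k<n}\mu_k$, so that the conditions $q_{s^\frown i}\le q_s$ decide $\dot b\cap X_s$ in different ways. The set $X=\bigcup_sX_s$ has size at most $\mu$. Lower bounds along infinite paths give $\mu^\omega>\mu$ members of $T_X$, a contradiction.

For the last assertion, note that clubs of the ground model remain clubs. ∎

Let $\lambda<\sigma$, with $\sigma$ Mahlo. Put
$$C=\{(\alpha,\xi):\alpha\in(\lambda,\sigma)\text{ is inaccessible and }\xi<\sigma^+\}.$$
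Let $\mathbb E=\mathbb E(\lambda,\sigma)$ consist of the partial functions $p$ on $C$ such that $p(\alpha,\xi)\in V_\alpha$ and
$$|\{(\alpha,\xi)\in\operatorname{dom}p:\alpha\le\beta\}|<\beta\tag{3}$$
for every inaccessible $\beta\in(\lambda,\sigma]$. The order is reverse inclusion.

This is an Easton product of Cohen forcings. It is weakly homogeneous, ${\le}\lambda$-directed closed, and of size $\sigma^+$. For $d\subseteq C$ it factors as $(\mathbb E{\restriction}d)\times(\mathbb E{\restriction}(C\setminus d))$. Splitting according to $\alpha$ gives $\mathbb E=\mathbb E_{<\gamma}\times\mathbb E_{\ge\gamma}$. For Mahlo $\gamma\le\sigma$, the second factor is ${<}\gamma$-directed closed, and the first is $\gamma$-Knaster by the usual $\Delta$-system argument.

The next proof adapts [HS2].

**Lemma 3.2.** *Suppose some $\rho\le\lambda$ is indestructibly supercompact. Let $\tau\in(\lambda,\sigma)$ be a limit of indestructibly supercompact cardinals, with $\operatorname{cf}\tau=\omega$. If $\dot{\mathbb Q}$ names a ${\le}\sigma^+$-directed closed forcing, then $\mathbb E*\dot{\mathbb Q}$ forces $\mathsf{ITP}_{\tau^+}$.*

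*Proof.* Easton's lemma shows that $\tau$ and $\tau^+$ are preserved.

We first eliminate $\dot{\mathbb Q}$. Its term forcing $\mathbb T$ is ${\le}\sigma^+$-directed closed, so it preserves the hypotheses and does not change $\mathbb E$. The quotient of $\mathbb E\times\mathbb T$ by $\mathbb E*\dot{\mathbb Q}$ adds no $\tau$-sequences, by Easton's lemma.

The quotient is also countably closed. Given a decreasing sequence of terms whose values are in the $\mathbb Q$-generic, take a name $\dot q$ for a lower bound in that generic. Then use the term that equals $\dot q$ whenever $\dot q$ is a lower bound, and equals some lower bound otherwise. By Lemma 3.1, we may therefore assume that $\dot{\mathbb Q}$ is trivial.

Work in the $\mathbb E$-extension $V[F]$. Let $T$ be a thin $(\tau^+,\theta)$-tree, put $\Lambda=\mathcal P_{\tau^+}\theta$, and let $d\in\prod_XT_X$. Write $T_X=\bigcup_nT_X^n$ with $|T_X^n|\le\tau_n<\tau$. Let $U$ be a normal fine measure on $\mathcal P_\rho\Lambda$. By countable completeness of $U$ and directedness of $\Lambda$, there is $n$ such that
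$$S=\{X\in\Lambda:d(\textstyle\bigcup x)\cap X\in T_X^n\text{ for }U\text{-almost all }x\}$$
is cofinal.

Choose $\gamma\in(\max(\lambda,\tau_n),\tau)$ indestructibly supercompact in $V$. In $V[F_{\ge\gamma}]$, take a sufficiently closed supercompactness embedding $e$ with critical point $\gamma$. Via $e$, the poset $\mathbb E_{<\gamma}$ is a factor of $e(\mathbb E_{<\gamma})$. Force over $V[F]$ with the complementary factor, which is countably closed, and lift $e$ to $V[F]$.

Apply Easton's lemma over $V[F_{\ge\gamma}]$ to $e(\mathbb E_{<\gamma})$, split at $\gamma$. It shows that every subset of $V[F]$ of size ${<}\gamma$ in this extension is covered by a set of size ${<}\gamma$ in $V[F]$.

Choose $Y\in e(S)$ containing every $e(X)$, $X\in\Lambda$. Call $t\in e(T)^n_Y$ *persistent* if
$$t\cap e(X)\in e(T_X^n)=e[T_X^n]\tag{4}$$
for cofinally many $X\in S$. For such $t$, the set $b_t=e^{-1}[t]$ is a branch of $T$, so it lies in $V[F]$ by Lemma 3.1.

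There are at most $\tau_n$ nodes $t$. By covering, $V[F]$ has a set $B$ of fewer than $\gamma$ branches containing all these $b_t$. It also has an $X_0\in\Lambda$ such that (4) fails whenever $t$ is not persistent and $X_0\subseteq X\in S$. Enlarge $X_0$ so that distinct members of $B$ differ on it.

Let $X_0\subseteq X\in S$. Both $Y$ and $e(X)$ belong to $e(S)$. So for $e(U)$-almost all $x$, the set $t=e(d)(\bigcup x)\cap Y$ belongs to $e(T)_Y^n$ and satisfies (4). Then $t$ is persistent and $t\cap e(X)=e(b_t\cap X)$. By elementarity,
$$d(\textstyle\bigcup x)\cap X\in\{b\cap X:b\in B\}\quad\text{for }U\text{-almost all }x.$$
By normality and the choice of $X_0$, for almost all $x$ there is $b\in B$ with $d(\bigcup x)=b\cap\bigcup x$. Every club in $\Lambda$ contains $\bigcup x$ for almost all $x$. Since $|B|\le\tau$, a single $b\in B$ agrees with $d$ on a stationary set. ∎

## 4. The ground model

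We need the following weak form of Chang's conjecture.

> $(*)_{\tau,\mu}$: For every sequence $\langle c_\xi:\xi<\tau^+\rangle$ of functions $\omega\to\tau$, there is $J\subseteq\tau^+$ of size $\mu^+$ such that $\bigcup_{\xi\in J}\operatorname{ran}c_\xi$ has size at most $\mu$.

**Proposition 4.1.** *Relative to a Vopěnka cardinal, it is consistent that there are $\mu<\kappa=\mu^+<\lambda<\sigma$, with $\mu$ singular of cofinality $\omega$, such that:*

- **(G1)** *$\mathsf{ITP}_\kappa$ holds after every ${<}\sigma$-directed closed forcing;*
- **(G2)** *$\lambda$ is extendible and $\sigma$ is indestructibly supercompact;*
- **(G3)** *for stationarily many $\tau<\sigma$ of cofinality $\omega$, $\mathbb E(\lambda,\sigma)$ forces $(*)_{\tau,\mu}$.*

*Proof.* Let $\Omega$ be Vopěnka. Large cardinal properties and $\mathsf{ITP}$ below are interpreted in $V_\Omega$ and its extensions.

*The preparation.* Define $\ell:\Omega\to V_\Omega$ recursively. Say that $x\in V_\Omega$ is *anticipated at $\alpha$* if, for all sufficiently large $\eta<\Omega$, there is an elementary $i:V_{\eta+1}\to V_{\eta'+1}$ with $\eta'<\Omega$, critical point $\alpha$, $i(\alpha)>\eta$ and $i(\ell{\restriction}\alpha)(\alpha)=x$. Let $\ell(\alpha)$ be a set not anticipated at $\alpha$ if there is one, and $\emptyset$ otherwise.

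As $\Omega$ is Vopěnka, some $\rho<\Omega$ is extendible by embeddings preserving the predicate $\ell$ (see [BT]). These embeddings anticipate $\ell(\rho)$, so every set is anticipated at $\rho$. In particular, $\ell{\restriction}\rho$ is a Laver function. Force with the associated Laver preparation $\mathbb I$ [La].

Next force with Apter's simultaneous Laver preparation $\mathbb J$ [Ap], starting above $\rho$. This is a reverse Easton iteration of length $\Omega$, with increasingly directed closed iterands in $V_\Omega$. For each supercompact $\gamma>\rho$, the part $\mathbb J_\gamma$ makes $\gamma$ indestructible, and the remainder is ${<}\gamma$-directed closed. Such iterations preserve that $\Omega$ is Vopěnka [BT].

Our model is the resulting $V_\Omega$. Choose $\lambda>\rho$ extendible in it. Choose $\sigma>\lambda$ that was a supercompact limit of supercompacts before forcing with $\mathbb J$. Then (G2) holds.

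Let $A$ be the set of singular $\mu<\rho$ of cofinality $\omega$ for which $\mathsf{ITP}(\mu^+,\theta)$ holds for all $\theta<\rho$. This set is determined after $\mathbb I$. Failure of $\mathsf{ITP}_{\mu^+}$ is a $\Sigma_2$ statement, and $\rho$ is indestructibly supercompact. So every $\mu\in A$ satisfies (G1).

*Obtaining* (G3). The reflection argument follows an idea in [H1]. Choose $\zeta>\sigma$ so that the part of $\mathbb J$ after $\zeta$ is ${\le}\sigma^+$-closed. By Easton's lemma, it suffices to verify (G3) after $\mathbb I*\mathbb J_\zeta$.

In that model, let $\tau\in(\lambda,\sigma)$ have cofinality $\omega$ and be a limit of indestructibly supercompact cardinals. Force with $\mathbb E$. We claim that $(*)_{\tau,\mu}$ holds for some $\mu\in A$. Otherwise, choose a counterexample $\langle c^\mu_\xi:\xi<\tau^+\rangle$ for every $\mu\in A$.

Use $\ell$ to choose $i$ as above, with $\eta$ large and inaccessible, such that
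$$i(\mathbb I)=\mathbb I*(\mathbb J_\zeta*\mathbb E)*\dot{\mathbb Q},$$
where $\dot{\mathbb Q}$ is ${\le}\sigma^+$-directed closed. Force with $\mathbb Q$, then with $i(\mathbb J_\zeta*\mathbb E)$ below a master condition, and lift $i{\restriction}V_\eta$. The target is a rank initial segment of the extension. By Lemma 3.2, $\tau\in i(A)$. So $i(c)^\tau$ is a counterexample to $(*)_{i(\tau),\tau}$.

Consider $J=i[\tau^+]$. For $\xi<\tau^+$ and $n<\omega$, the ordinal $i(c)^\tau_{i(\xi)}(n)$ equals $i(g)(\tau)$, where $g(\mu)=c^\mu_\xi(n)$. Since $i(\tau)=\sup i[\tau]$, we can replace $g$ by a function bounded in $\tau$. There are only $\tau$ bounded functions $A\to\tau$, because $\mathbb E$ adds none and $\tau$ was strong limit before $\mathbb E$. Thus the sequences indexed by $J$ use at most $\tau$ ordinals, a contradiction.

By homogeneity, $\mathbb E$ forces $(*)_{\tau,\mu}$ for some fixed $\mu\in A$. Since $|A|<\sigma$, one $\mu$ works for stationarily many $\tau$. ∎

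From now on, $V$ is a model as in Proposition 4.1 and $\mathbb E=\mathbb E(\lambda,\sigma)$.

## 5. An inner model whose thin trees acquire no branches

### The embedding

Take an elementary $i:V_{\sigma+\omega}\to V_\zeta$ with critical point $\lambda$ and $i(\lambda)>\sigma$. Put $\delta=\sup i[\sigma]$. Let $j:V\to M$ be the ultrapower by the extender derived from $i$ with generators in $V_\delta$. Then
$$\operatorname{crit}j=\lambda,\qquad\sigma^+<j(\lambda),\qquad j(\sigma)=\delta=\sup j[\sigma],\qquad V_\delta\subseteq M.$$
Every element of $M$ has the form $j(f)(a)$, where $\operatorname{dom}f=V_\alpha$ for some $\alpha<\sigma$ and $a\in V_{j(\alpha)}$. We use three standard consequences.

- **(J1)** $M$ is closed under ${<}\sigma$-sequences, because $V_\delta$ is.
- **(J2)** Every subset of $j(X)$ that lies in $M$ and has size ${<}\delta$ there is contained in $j(y)$ for some $y\in\mathcal P_\sigma X$. Every subset of such a $j(y)$ in $V$ belongs to $M$. Also, $j$ is continuous at all regular cardinals $\ge\sigma$.
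- **(J3)** If $H$ is generic for a ${<}\sigma$-closed forcing, then $j[H]$ generates an $M$-generic filter. The lift $j:V[H]\to M[j(H)]$ is the ultrapower by the same extender.

### The forcing

Let $\mathbb K$ be the poset, computed in $V$, of partial functions $q$ on $j(C)$ such that $q(\alpha,\xi)\in V_\alpha$ and (3) holds for all inaccessible $\beta\in(j(\lambda),\delta)$. It is ${\le}j(\lambda)$-directed closed. By (J2),
$$\mathbb K{\restriction}j(d)=j(\mathbb E{\restriction}d)\qquad\text{for }d\in\mathcal P_\sigma C.$$

Let $\mathbb L=\operatorname{Col}(\sigma^+,V_\delta)$. It adds an enumeration $\langle a_\xi:\xi<\sigma^+\rangle$ of $V_\delta$. Throughout, $V_\delta$ means the set in the ground model. In the $\mathbb L$-extension, let $c_\xi=(\alpha,\xi)\in C$, with $\alpha$ least such that $a_\xi\in V_{j(\alpha)}$.

An *atom* is a condition of $j(\mathbb E)$ of one of the forms
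$$j(p)\quad(p\in\mathbb E),\qquad\qquad\{(j(c_\xi),(c_\xi,a_\xi))\}\quad(\xi<\sigma^+).$$
The first kind will be used to prevent new branches. The second will give Choice in the final model.

Let $\mathbb P$ consist of the pairs $(d,w)$ such that $d\in\mathcal P_\sigma C$ and $w\in j(\mathbb E{\restriction}d)$ is a union of atoms. Order it by
$$(d',w')\le(d,w)\iff d'\supseteq d\text{ and }w'{\restriction}j(d)=w.$$

Let $\mathbb P^*$ consist of the pairs $(d,\langle w_n:n<\omega\rangle)$ such that each $(d,w_n)\in\mathbb P$ and, whenever $c_\xi\in d$,
$$w_n(j(c_\xi))=(c_\xi,a_\xi)\quad\text{for almost all }n.$$
Order it coordinatewise. These posets have the following properties.

*Closure.* Both are ${<}\sigma$-directed closed. Take unions and use (J1).

*Chain condition.* $\mathbb P^*$ is $\sigma^+$-cc in the extension by $\mathbb K\times\mathbb L$. Given $\sigma^+$ conditions, thin them so that the sets $d$ form a $\Delta$-system with root $r$. Each $w_n{\restriction}j(r)$ is a union of atoms, and fewer than $\sigma$ atoms lie in $j(\mathbb E{\restriction}r)$. So two conditions agree on $j(r)$ for all $n$. Their union is a common extension.

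*Factorization.* The map
$$(d,\langle w_n\rangle_n)\longmapsto\big((d,w_0),(d,\langle w_{n+1}\rangle_n)\big)$$
is a dense embedding of $\mathbb P^*$ into $\mathbb P\times\mathbb P^*$. For density, enlarge the two sets $d$ to their union, adding the required atoms in the second factor.

Put $\mathbb H=\mathbb K\times(\mathbb L*\dot{\mathbb P}^*)$. It is ${<}\sigma$-directed closed and preserves $\sigma^+$. Let $H=(K,L,G)$ be generic. Let $H^n$ result from deleting the coordinates $w_0,\dots,w_{n-1}$ from $G$. Then $H^n$ is again $\mathbb H$-generic, and $V[H^n]$ is a $\mathbb P$-extension of $V[H^{n+1}]$.

Regard $K$ as a function on $j(C)$. Let $F^{(n)}$ be obtained by overwriting $K$ with the union of all $w_n$ occurring in $G$. By density,
$$\text{for each }\xi<\sigma^+,\quad F^{(n)}(j(c_\xi))=(c_\xi,a_\xi)\text{ for almost all }n.\tag{5}$$

Write $V'=V[H^1]$, $M'=M[j(H^1)]$ and $F=F^{(0)}$.

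For $d\in\mathcal P_\sigma C$, the function $F{\restriction}j(d)$ is obtained by overwriting $K{\restriction}j(d)$ with a single condition. It is therefore $V$-generic for $j(\mathbb E{\restriction}d)$, and it generates the same extension as $K{\restriction}j(d)$.

Every maximal antichain of $j(\mathbb E)$ in $M'$ has size ${<}\delta$ there. Hence it belongs to $M$ and lies in some $j(\mathbb E{\restriction}d)$. Thus **$F$ is $j(\mathbb E)$-generic over $M'$**.

### The main step

**Proposition 5.1.** *Let $R\in V_{j(\lambda)}$ be a ${\le}\kappa$-closed poset of $V$, and let $g$ be $R$-generic over $V[H]$. If $T\in M'[F][g]$ is a thin $(\kappa,\theta')$-tree, then every branch of $T$ in $V[H][g]$ belongs to $M'[F][g]$.*

*Proof.* All the models involved have the same $\kappa$-sequences of ordinals. Extending $T$ trivially, assume $\theta'=j(\theta)$.

Let $\bar R$ be the lottery sum of all ${\le}\kappa$-closed posets in $V_\lambda$, and put $\mathbb D=\mathbb E\times\bar R$. Then $|\bar R|=\lambda$, and $\mathbb D$ is $\sigma$-cc and ${\le}\kappa$-closed. Since $R$ is a summand of $j(\bar R)$, the pair $(F,g)$ gives an $M'$-generic filter $\Phi\subseteq j(\mathbb D)$.

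Write $T=j(t)(a)^\Phi$. Here $t\in V'$ has domain $V_\alpha$, with $\alpha<\sigma$, and each $t(x)$ is a $\mathbb D$-name for a thin $(\kappa,\theta)$-tree.

Work in $V'$. The model $V[H][g]$ is its extension by $\mathbb P\times R$. Suppose that $(q_0,r_0)$ forces $\dot b$ to be a branch of $j(t)(a)^{\dot\Phi}$ outside $M'[\dot\Phi]$.

By a *simple name* we mean a set $c\subseteq\theta\times\mathbb D$. Its value under a generic filter $\Psi$ is $c^\Psi=\{\xi:\exists u\in\Psi\ (\xi,u)\in c\}$.

**Step 1: avoiding small sets of names.** We claim the following.

> $(\dagger)$ For every set $Z$ of fewer than $\sigma$ simple names and every $(q,r)\le(q_0,r_0)$, there are $y\in\mathcal P_\sigma\theta$ and $(q',r')\le(q,r)$ forcing that $\dot b\cap j(y)\ne c^{\dot\Phi}\cap j(y)$ for all $c\in j(Z)$.

Indeed, in the extension, $\{c^\Phi:c\in j(Z)\}$ has size ${<}\delta$ in $M'[\Phi]$. By the $\delta$-cc and (J2), its distinct members are distinguished by some $j(y_0)$. If for every $y\supseteq y_0$ one member agreed with $b$ on $j(y)$, it would always be the same member. Since the sets $j(y)$ cover $j(\theta)$, that member would equal $b$. This contradicts $b\notin M'[\Phi]$.

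Fix a function $\Gamma$ supplying witnesses to $(\dagger)$.

**Step 2: elementary submodels.** The cardinal $\sigma$ is supercompact in $V'$. Fix a large regular $\Theta$. Every element of $H(\Theta)$ belongs to some $N\prec H(\Theta)$ of size ${<}\sigma$ such that:

- $\gamma=N\cap\sigma$ is Mahlo and $N^{<\gamma}\subseteq N$;
- every subset of $N\cap(\theta\times\mathbb D)$ equals $c\cap N$ for a simple name $c\in N$.

These properties reflect from the pointwise image of $H(\Theta)$ under a supercompactness embedding.

Form an $\in$-chain of length $\sigma$ of such models, each containing $\Gamma,t,\mathbb D,\mathbb P,R,j{\restriction}\mathbb E,q_0,r_0$ and the cardinals under discussion. By (G3), it has a subsequence $\langle N_k:k<\omega\rangle$ such that, with $\gamma_k=N_k\cap\sigma$ and $\tau=\sup_k\gamma_k$, the poset $\mathbb E$ forces $(*)_{\tau,\mu}$. Here (G3) persists to $V'$ by ${<}\sigma$-closure and Easton's lemma.

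Put
$$Y_k=N_k\cap\theta,\qquad Y=\bigcup_kY_k,\qquad d_k=N_k\cap C.$$
By (3) and the closure of $N_k$,
$$\mathbb D_k:=\mathbb D\cap N_k=(\mathbb E{\restriction}d_k)\times\bar R.$$
Let $\mathcal N_k=\mathcal P(Y_k\times\mathbb D_k)$. Then $|\mathcal N_k|<\gamma_{k+1}$. Every antichain of $\mathbb D$ that belongs to $N_k$ is contained in $N_k$. Hence, for simple names $c\in N_k$ and generic $\Psi$,
$$c^\Psi\cap Y_k=(c\cap N_k)^\Psi.\tag{6}$$

**Step 3: the branch is locally in the inner model.** We claim that $(q_0,r_0)$ forces
$$\forall k\ \exists c\in j(\mathcal N_k)\quad\dot b\cap j(Y_k)=c^{\dot\Phi}.\tag{7}$$

If $x\in V_\alpha$ and $X\in\mathcal P_\kappa Y_k$, then $x,X\in N_k$. The level $X$ of $t(x)$ is forced to belong to the ground model, so it is decided by a maximal antichain contained in $\mathbb D_k$. Thus the restriction of $t(x)$ to $Y_k$ has a $\mathbb D_k$-name $s(x)$. Since $V'$ adds no ${<}\sigma$-sequences to $V$, we may take $s\in V$.

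In the extension, the restriction of $T$ to $j(Y_k)$ is the value of $j(s)(a)$. So it belongs to
$$V[F{\restriction}j(d_k)][g]=V[K{\restriction}j(d_k)][g].$$
The model $V[H][g]$ is a countably closed extension of this model. By Lemma 3.1, $b\cap j(Y_k)$ belongs to it as well. It therefore has a name $c\subseteq j(Y_k\times\mathbb D_k)$ in $V$. By (J2), $c\in M$. This proves (7).

**Step 4: counting branches over $Y$.** In a $\mathbb D$-extension $V'[\Psi]$, let $\mathcal B$ consist of the $z\subseteq Y$ such that:

- $z$ is a branch of the restriction to $Y$ of some $t(x)^\Psi$;
- for each $k$, $z\cap Y_k=c^\Psi$ for some $c\in\mathcal N_k$.

We claim that $|\mathcal B|\le\tau$. Otherwise take $\tau^+$ distinct members belonging to the same tree $t(x)^\Psi$. Represent each by a sequence in $\prod_k\mathcal N_k$. Each such sequence belongs to $V'$. Since $|\bar R|<\tau$, a subfamily of $\tau^+$ of these sequences belongs to the extension by $\mathbb E$ alone.

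Apply $(*)_{\tau,\mu}$ there. We obtain $\kappa$ distinct branches whose representing sequences use at most $\mu$ names altogether. These branches have at most $\mu$ restrictions $z\cap Y_k$. Choose $X\subseteq Y$ of size at most $\mu$ that distinguishes all these restrictions. The $\kappa$ branches then have distinct traces on $X$, contradicting thinness.

So there are $\mathbb D$-names $\dot f_k$ for functions $\tau\to\mathcal N_k$ such that
$$\Vdash_{\mathbb D}\ \forall z\in\dot{\mathcal B}\ \exists\iota<\tau\ \forall k\quad z\cap Y_k=\dot f_k(\iota)^{\dot\Psi}.\tag{8}$$

For $k=1,2,\ldots$, successively apply Easton's lemma to $\dot f_k{\restriction}\gamma_{k-1}$ and the factorization $(\mathbb E_{<\gamma_k}\times\bar R)\times\mathbb E_{\ge\gamma_k}$. Taking a union, we get one condition $p\in\mathbb E_{\ge\gamma_1}$ and sets $Z_k\subseteq\mathcal N_k$ of size ${<}\gamma_k$ such that
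$$(p,1)\Vdash\dot f_k[\gamma_{k-1}]\subseteq Z_k\qquad\text{for all }k\ge1.\tag{9}$$
By Step 2, there is a set $Z_k^*\in N_k$ of fewer than $\gamma_k$ simple names with $Z_k=\{c\cap N_k:c\in Z_k^*\}$.

**Step 5: diagonalization.** We construct decreasing conditions $(q_k,r_k)\in N_k$, where $q_k=(e_k,w_k)$, such that $w_k\supseteq j(p{\restriction}d_k)$. This holds for $k=0$ because $p{\restriction}d_0=\emptyset$.

Given stage $k-1$, put $p_k=p{\restriction}(d_k\setminus d_{k-1})$. Then $p_k\in\mathbb E{\restriction}d_k\subseteq N_k$. Since $e_{k-1}\subseteq d_{k-1}$, the pair
$$q=(e_{k-1}\cup\operatorname{dom}p_k,\ w_{k-1}\cup j(p_k))$$
is an extension of $q_{k-1}$ in $\mathbb P\cap N_k$. Apply $\Gamma$ to $Z_k^*$ and $(q,r_{k-1})$, and let $(q_k,r_k)\in N_k$ be the resulting condition. The accompanying set $y$ is contained in $Y_k$. By (6), $(q_k,r_k)$ forces
$$\dot b\cap j(Y_k)\ne c^{\dot\Phi}\qquad\text{for all }c\in j(Z_k).\tag{10}$$

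Let $q_\omega$ be the union of the $q_k$, with $\operatorname{dom}p$ added to its first coordinate and the atom $j(p{\restriction}(C\setminus\bigcup_kd_k))$ added to its second. It extends every $q_k$. Since $j$ commutes with countable unions, it forces $j(p)\subseteq F$. Let $r_\omega$ be a lower bound for the $r_k$, and force below $(q_\omega,r_\omega)$.

By (7) and closure under countable sequences, $b\cap j(Y)$ belongs to $M'[\Phi]$, and hence to $j(\dot{\mathcal B})^\Phi$. The image of (8) under $j$ assigns it an index $\iota<j(\tau)$. Choose $k\ge1$ with $\iota<j(\gamma_{k-1})$. By the image of (9), $b\cap j(Y_k)=c^\Phi$ for some $c\in j(Z_k)$. This contradicts (10). ∎

## 6. Proof of Theorem A

Let $\langle M_n,j_{mn}:m\le n\le\omega\rangle$ be the iteration of $V=M_0$ by the extender of $j$ and its images. Its direct limit $M_\omega$ is well-founded. For finite $n$, the map $j_{0n}$ is the composite $j^n$, and $M_n$ is closed under ${<}\sigma$-sequences.

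Put $\lambda_n=j^n(\lambda)$ and $\sigma_n=j^n(\sigma)$. Then
$$\lambda_n<\sigma_n<j^n(\sigma^+)<\lambda_{n+1}.$$
The model $M_n$ agrees with all later iterates below rank $\sigma_{n+1}$. Set
$$\nu=\sup_n\lambda_n=j_{0\omega}(\lambda).$$

By (J3), each $j^n$ lifts to $V[H]$. Define
$$F_n=j^n(F^{(n)}),\qquad W_n=M_n[j^n(H^n)][F_0,\dots,F_{n-1}],\qquad W=\bigcap_{n<\omega}W_n.$$
In particular, $W_0=V[H]$.

### The models $W_n$

Let $R_n=\prod_{1\le m\le n}j^m(\mathbb E)$. In $M_n$, this is a ${\le}\kappa$-closed poset of rank below $\lambda_{n+1}$.

By Section 5 and elementarity, $F_n$ belongs to $M_n[j^n(H^n)]$ and is $j^{n+1}(\mathbb E)$-generic over the inner model $M_{n+1}[j^{n+1}(H^{n+1})]$. By induction and the product lemma, $(F_0,\dots,F_{n-1})$ is $R_n$-generic over $M_n[j^n(H^n)]$. So each $W_n$ satisfies ZFC, and $W_{n+1}\subseteq W_n$. All these models have the same ${<}\sigma$-sequences of ordinals as $V$.

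For $n\ge1$, we have $R_n=R_{n-1}\times j^n(\mathbb E)$. In $M_n[j^n(H^n)]$, the first factor has size ${<}\lambda_n$, and the second is ${\le}\lambda_n$-closed and $\sigma_n$-Knaster. Therefore
$$W_n\models\text{“}\lambda_n\text{ is inaccessible, and }\sigma_n\text{ and }j^n(\sigma^+)\text{ are regular”.}\tag{11}$$

The construction from stage $n$ onward can be carried out inside $W_n$. Hence every rank initial segment of $W$ belongs to every $W_n$, and so to $W$. Thus $W$ is transitive, almost universal and closed under the Gödel operations, so $W\models\mathrm{ZF}$. Also $M_\omega\subseteq W$ and $\langle F_n:n<\omega\rangle\in W$.

The *thread* of an ordinal, or a pair of ordinals, $u$ is the sequence $\langle j_{n\omega}^{-1}(u)\rangle_n$, defined for large $n$. The relation "$s$ is eventually equal to the thread of $u$" is definable in every $W_n$. Its restrictions to sets in $W$ therefore belong to $W$.

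**Lemma 6.1.** *$W$ satisfies the Axiom of Choice.*

*Proof.* In this proof, "well-orderable" means well-orderable in $W$.

*(a) Some well-orderable set $\mathcal T\in W$ contains $\bar a=\langle j^n(a):n<\omega\rangle$ for every $a\in V_\delta$.*

Given $c\in j_{0\omega}(C)$ and $k<\omega$, consider sequences $\langle(t_m,v_m):k\le m<\omega\rangle$ such that $\langle t_m\rangle$ is eventually equal to the thread of $c$ and
$$F_m(t_{m+1})=(t_m,v_m)\qquad\text{for all }m\ge k.$$
There is at most one such sequence, since any tail determines the earlier terms. The partial map sending $(c,k)$ to this sequence belongs to $W$.

Let $\mathcal T$ consist of the resulting sequences $\langle v_m\rangle$, with their first $k$ entries filled in arbitrarily from $(V_\nu)^{M_\omega}$. This set is well-orderable. If $a=a_\xi$, then (5) gives
$$F_m(j^{m+1}(c_\xi))=(j^m(c_\xi),j^m(a))\quad\text{for almost all }m.$$
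Taking $c=j_{0\omega}(c_\xi)$ shows that $\bar a\in\mathcal T$.

*(b) ${}^\omega\nu$ is well-orderable.*

We show by induction that every $z\in j^n(V_\delta)$ has the form
$$z=j^n(g_n)\big(j^{n-1}(g_{n-1})\big)\cdots\big(g_0\big),\qquad g_0,\dots,g_n\in V_\delta,\tag{12}$$
where applications associate to the left. The case $n=0$ is trivial. If $z\in j^{n+1}(V_\delta)$, write $z=j(g)(a)$ with $a\in V_\delta$, $g:V_\alpha\to j^n(V_\delta)$ and $\alpha<\sigma$. Since $M_n$ is closed under ${<}\sigma$-sequences and $\operatorname{cf}j^n(\delta)=\sigma$, we have $g\in j^n(V_\delta)$. Express $g$ as in (12) and apply $j$.

Given $x\in{}^\omega\nu$, choose a representation (12) for each $x(k)$. Collect all the finite sequences used into one $a\in V_\delta$. Then $x$ is computed from $\bar a$ by an absolute definition. So ${}^\omega\nu$ is the image in $W$ of a subset of $\mathcal T$.

*(c) ${}^\omega\eta$ is well-orderable for every ordinal $\eta$.*

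Let $x\in{}^\omega\eta$. Applying (J2) to each step of the iteration gives $y\in(\mathcal P_\sigma\eta)^V$ with $\operatorname{ran}x\subseteq j_{0\omega}(y)$. Choose a surjection $h:\alpha\to y$ in $V$, with $\alpha<\sigma$. Then
$$x(k)=j_{0\omega}(h)\big(j_{n_k\omega}(\beta_k)\big)$$
for some $n_k<\omega$ and $\beta_k<j^{n_k}(\alpha)<\nu$.

Let $\pi=j{\restriction}\alpha\in V_\delta$. We have $j^m(\pi)=j_{m,m+1}{\restriction}j^m(\alpha)$. So $\bar\pi$, $n_k$ and $\beta_k$ determine the thread of $j_{n_k\omega}(\beta_k)$, and hence determine that ordinal in $W$. Thus $x$ is uniformly computed in $W$ from $j_{0\omega}(h)$, $\bar\pi$ and $\langle(n_k,\beta_k)\rangle_k$. The first ranges over a fixed set in $M_\omega$. The other two range over well-orderable sets, by (a) and (b).

*(d) Every $A\in W$ is well-orderable.*

Each $W_n$ is a specified generic extension of $M_n$. Choose $\theta$ so that, for all $n$, every member of $A$ has a name in $M_n$ of rank below $\theta$. Fix a well-order $\lhd$ of $V_\theta$ in $V$. For $x\in A$, let $o_n(x)$ be the position in $j^n(\lhd)$ of the first name for $x$.

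Each $o_n$ is injective, and $\langle o_m:m\ge n\rangle\in W_n$. Therefore the map sending $x$ to the class of $\langle o_m(x)\rangle_m$ modulo finite is injective and belongs to every $W_n$. Its range lies in a quotient of some ${}^\omega\eta$, which is well-orderable by (c). ∎

**Lemma 6.2.** *In $W$, the cardinal $\nu$ is strong limit of cofinality $\omega$, and $2^\nu>\nu^+$.*

*Proof.* The sequence $\langle\lambda_n\rangle$ belongs to $W$, and its terms are inaccessible there by (11). This proves the first assertion.

Let $\chi\in\{\sigma,\sigma^+\}$, and write $\chi_n=j_{0n}(\chi)$ for $n\le\omega$. We show that $\chi_\omega$ is regular in $W$. By (J2), $j_{0\omega}$ is continuous at $\chi$. So $\chi_\omega$ has uncountable cofinality in $W_0$.

Let $f\in W$ map some $\beta<\chi_\omega$ into $\chi_\omega$. For large $n$, write $\beta=j_{n\omega}(\beta_n)$. The set
$$\{(u,v)\in\beta_n\times\chi_n:f(j_{n\omega}(u))=j_{n\omega}(v)\}$$
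is a partial function in $W_n$. By (11), its range is bounded by some $\zeta_n<\chi_n$. Every pair in $f$ is the image of a pair in one of these partial functions. Hence $f$ is bounded by $\sup_nj_{n\omega}(\zeta_n)<\chi_\omega$.

Thus $\nu<j_{0\omega}(\sigma)<j_{0\omega}(\sigma^+)$ are cardinals of $W$. Distinct ordinals below $j_{0\omega}(\sigma^+)$ have eventually different threads, and these threads take values below $\nu$. By Choice in $W$,
$$2^\nu\ge\nu^\omega\ge j_{0\omega}(\sigma^+)>\nu^+.\qquad∎$$

**Lemma 6.3.** *$W\models\mathsf{ITP}_\kappa$.*

*Proof.* Let $T\in W$ be a thin $(\kappa,\theta)$-tree and $d\in W$ a choice function for its levels. The models $W$ and $W_n$ have the same $\kappa$-sequences of ordinals, so $T$ is a thin $(\kappa,\theta)$-tree in each $W_n$. By (G1), there is a branch $b\in W_0$ such that
$$S=\{X:b\cap X=d(X)\}$$
is stationary in $W_0$.

Proposition 5.1 is a statement of $V$ about forcing with $\mathbb H\times R$. Transfer it to $M_n$ by $j^n$. Apply it to the generic $j^n(H^n)$, the poset $R_n$, and $g=(F_0,\dots,F_{n-1})$. It says that every branch in $W_n$ of a thin tree of $W_{n+1}$ belongs to $W_{n+1}$.

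By induction, $b\in W_n$ for all $n$. So $b$ and $S$ belong to $W$. Every club of $\mathcal P_\kappa\theta$ in $W$ remains a club in $W_0$, so $S$ is stationary in $W$. ∎

Since $\kappa<\lambda<\nu$, Lemmas 6.1–6.3 prove Theorem A. ∎

## References

- [AM] U. Abraham, M. Magidor, Cardinal arithmetic, in *Handbook of Set Theory*, Springer, 2010.
- [Ad] W. Adkisson, A note on narrow systems, arXiv:2610.00934.
- [Ap] A. Apter, Laver indestructibility and the class of compact cardinals, *J. Symbolic Logic* 63 (1998).
- [BHU] O. Ben-Neria, Y. Hayut, S. Unger, Stationary reflection and the failure of SCH, arXiv:1908.11145.
- [BT] A. Brooke-Taylor, Indestructibility of Vopěnka's Principle, arXiv:1003.4707.
- [C] J. Cummings, Iterated forcing and elementary embeddings, in *Handbook of Set Theory*, Springer, 2010.
- [C+1] J. Cummings, Y. Hayut, M. Magidor, I. Neeman, D. Sinapova, S. Unger, The ineffable tree property and failure of the singular cardinals hypothesis, *Trans. Amer. Math. Soc.* 373 (2020).
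- [C+2] The same authors, The tree property on long intervals of regular cardinals, preprint.
- [HS1] S. Hachtman, D. Sinapova, ITP, ISP, and SCH, *J. Symbolic Logic* 84 (2019).
- [HS2] S. Hachtman, D. Sinapova, The super tree property at the successor of a singular, arXiv:1806.00820.
- [H1] Y. Hayut, Magidor–Malitz reflection, *Arch. Math. Logic* 56 (2017).
- [H2] Y. Hayut, Prikry type forcings and the Bukovský–Dehornoy phenomena, arXiv:2308.05553.
- [K] J. Krueger, Guessing models imply the singular cardinal hypothesis, *Proc. Amer. Math. Soc.* 147 (2019).
- [L] C. Lambie-Hanson, Narrow systems revisited, *Bull. Lond. Math. Soc.* 56 (2024); arXiv:2304.02132.
- [LS] C. Lambie-Hanson, Š. Stejskalová, Guessing models, trees, and cardinal arithmetic, *Israel J. Math.*; preprint 2023.
- [La] R. Laver, Making the supercompactness of κ indestructible under κ-directed closed forcing, *Israel J. Math.* 29 (1978).
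- [MS] M. Magidor, S. Shelah, The tree property at successors of singular cardinals, *Arch. Math. Logic* 35 (1996).
- [M] C. Merimovich, Supercompact extender based Prikry forcing, *Arch. Math. Logic* 50 (2011).
- [Sh] S. Shelah, Reflecting stationary sets and successors of singular cardinals, *Arch. Math. Logic* 31 (1991).
- [So] R. Solovay, Strongly compact cardinals and the GCH, *Proceedings of the Tarski Symposium*, 1974.
- [Sp] E. Specker, Sur un problème de Sikorski, *Colloq. Math.* 2 (1949).
- [V] M. Viale, Guessing models and generalized Laver diamond, *Ann. Pure Appl. Logic* 163 (2012).
- [W] C. Weiß, The combinatorial essence of supercompactness, *Ann. Pure Appl. Logic* 163 (2012).
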